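\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\VV}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\jv}{\langle v\rangle}
\renewcommand{\O}{\Omega}

\title[Finite Energy Solutions to the Navier-Stokes-Vlasov Equations]
{Existence, Uniqueness and Nonuniqueness of Finite Energy Solutions to the Incompressible Navier-Stokes-Vlasov Equations}
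\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a cloud of particles coupled to a viscous incompressible fluid by a drag force, with specular reflection at the boundary. Global weak solutions are constructed in every dimension for integrable data of finite energy. In two dimensions, solutions with a bounded distribution function are shown to be unique in the plane, on the torus, and in convex polygons whose angles are all of the form $\pi/n$. No decay in velocity beyond finite energy is assumed, and in the plane boundedness can be replaced by square integrability. In every other convex polygon uniqueness fails, even for a fluid initially at rest and a bounded distribution function with any prescribed number of finite moments.
\end{abstract}

\maketitle

\section{Introduction}

Sprays and aerosols are commonly modeled by a kinetic equation for the droplets and a fluid equation for the surrounding gas, the two phases exchanging momentum by friction. We consider the incompressible Navier-Stokes-Vlasov equations
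\begin{equation}\label{1.1}
\begin{split}
&\partial_tu+u\cdot\nabla u+\nabla p-\Delta u=F:=\int_{\R^d}(v-u)f\,dv,\qquad \Dv u=0,\\
&\partial_tf+v\cdot\nabla_xf+\Dv_v\big((u-v)f\big)=0,
\end{split}
\end{equation}
for $x\in\O$ and $v\in\R^d$. Here $u(t,x)$ is the fluid velocity, $p$ is the pressure, and $f(t,x,v)\ge0$ is the distribution function of the particles. We prescribe the initial data
\begin{equation}\label{1.2}
u(0)=u_0,\qquad f(0)=f_0,
\end{equation}
and, if $\O$ has a boundary with outward normal $\nu$, the conditions
\begin{equation}\label{1.3}
u=0,\qquad f(t,x,v)=f(t,x,v^*)\quad\text{on }\partial\O,\qquad v^*=v-2(v\cdot\nu)\nu .
\end{equation}

Global weak solutions of such systems were constructed in \cite{AB,H,BDGM}. Yu \cite{Yu} treated the problem \eqref{1.1}-\eqref{1.3} in bounded domains, and moving domains were considered in \cite{BGM}. These works take $f_0$ bounded. When the kinetic equation contains diffusion in $v$, Dechicha \cite{D} recently obtained existence, and uniqueness for $d=2$, in the entropy-energy class.

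Without diffusion, less is known about uniqueness. Han-Kwan, Miot, Moussa and Moyano \cite{HMMM} proved it in the plane and on the two dimensional torus. They need a pointwise decay condition, satisfied when $f_0\le C(1+|v|)^{-q}$ with $q>4$, which makes $\int(1+|v|^2)f\,dv$ bounded in $(t,x)$. A three dimensional criterion is given in \cite{HMMM2}. Li \cite{Li} constructed nonunique solutions outside the energy class by convex integration in the fluid equation, and asked whether the particles can be the source of nonuniqueness. For bounded planar domains, uniqueness is stated in \cite{Yu} for $u_0\in H^1$ and bounded $f_0$ with a finite sixth moment. However, the argument in the arXiv version of that paper applies moment inequalities for nonnegative functions to the difference of two distribution functions, which changes sign.

The natural question is whether the two dimensional solution is unique for all bounded $f_0$ of finite energy. We show that the answer is yes in the plane and on the torus, and that among convex polygons it is yes exactly for rectangles and three types of triangles. In particular, the uniqueness statement of \cite{Yu} is false in the remaining convex polygons. There the nonuniqueness is caused by the particles, and it occurs within the energy class. We also remove the boundedness of $f_0$ from the existence theorem.

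For existence we use a splitting scheme, and pass to the limit by uniform integrability as in \cite{D}. For uniqueness we compare trajectories, following \cite{Lo,HMMM}. The difficulty is that the density of the particles may be unbounded. We replace the pointwise bound by a kinetic Strichartz estimate \cite{CP,KT}, proved by a multilinear argument in the spirit of \cite{BBGL}. Since the flow is rough, this estimate is applied on time intervals that depend on the spatial scale, as is done for wave equations in \cite{BC}. The resulting logarithmic losses are absorbed by the second order structure of the trajectories, a device known for the Vlasov-Poisson system \cite{Mi,I}. The counterexample uses the classical fact that a billiard flow is discontinuous at a corner whose angle is not of the form $\pi/n$.

Section 2 contains the basic estimates and the statements. Existence is proved in Section 3, uniqueness in Section 4, and nonuniqueness in Section 5.

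\section{A Priori Estimates and Main Results}

Throughout, $\O$ is $\R^d$, a flat torus, a bounded domain with smooth boundary, or a convex polygon in $\R^2$. Let $H$ and $\VV$ be the closures in $L^2$ and $H^1$ of the divergence free fields in $C_c^\infty(\O)$. We write $\jv=(1+|v|^2)^{1/2}$ and
\[
\rho=\int f\,dv,\qquad \mu=\int\jv f\,dv,\qquad E(t)=\frac12\int|u|^2\,dx+\frac12\iint|v|^2f\,dv\,dx .
\]
The energy inequality is
\begin{equation}\label{energy}
E(t)+\int_0^t\Big(\|\nabla u\|_2^2+\iint|u-v|^2f\,dv\,dx\Big)ds\le E(0).
\end{equation}
For regular solutions it holds with equality, as one sees by testing \eqref{1.1} with $u$ and $|v|^2/2$.

\begin{Lemma}\label{Lmom}
Let $d=2$, $f\ge0$ and $e=\|\jv^2f\|_1$. Then
\[
\|\mu\|_{6/5}\le Ce^{1/3}\|\jv f\|_{4/3}^{2/3},\quad
\|\jv f\|_{4/3}\le e^{1/2}\|f\|_2^{1/2},\quad
\|\jv^{3/2}f\|_{4/3}\le e^{3/4}\|f\|_\infty^{1/4}.
\]
\end{Lemma}
\begin{proof}
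For every $R>0$ we have $\mu\le CR^{1/2}\|\jv f\|_{L^{4/3}_v}+R^{-1}\|\jv^2f\|_{L^1_v}$. Optimizing in $R$ and using H\"older's inequality in $x$ gives the first bound. The other two are H\"older's inequality.
\end{proof}

Let $\PP$ be the orthogonal projection onto $H$, and $A$ the Stokes operator. In the plane, on a two dimensional torus, and in a convex polygon \cite{KO}, one has $D(A)=\VV\cap H^2$ and $\|\varphi\|_{H^2}\le C(\|A\varphi\|_2+\|\varphi\|_2)$. By the Gagliardo-Nirenberg inequalities and duality, it follows that
\begin{equation}\label{smooth}
\|e^{-tA}\PP g\|_{H^1}+\|e^{-tA}\PP g\|_\infty\le Ct^{-1/p}\|g\|_p,\qquad 1<p\le2,\quad 0<t\le T .
\end{equation}

Our first result concerns existence.

\begin{Theorem}\label{T1}
Let $d\ge2$, $u_0\in H$, $f_0\ge0$ and $\jv^2f_0\in L^1$. Then \eqref{1.1}-\eqref{1.3} has a global weak solution. For almost every $t$, it satisfies \eqref{energy} and
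$\|f(t)\|_p\le e^{d(1-1/p)t}\|f_0\|_p$ for $1\le p\le\infty$.
\end{Theorem}

Weak solutions are understood in the following sense, which does not include \eqref{energy}.

\begin{Definition}\label{Def}
A pair $(u,f)$ is a weak solution on $[0,T]$ if
\begin{itemize}
\item $u\in L^\infty(0,T;H)\cap L^2(0,T;\VV)$;
\item $f\ge0$, $\jv^2f\in L^\infty(0,T;L^1)$ and $|u|f\in L^1((0,T)\times\O\times\R^d)$;
\item for all divergence free $\varphi\in C_c^\infty([0,T)\times\O)$,
\[
\int_0^T\!\!\int\big(u\cdot\partial_t\varphi+u\otimes u:\nabla\varphi-\nabla u:\nabla\varphi+F\cdot\varphi\big)+\int u_0\cdot\varphi(0)=0;
\]
\item for all $\phi\in C^1_c([0,T)\times\overline\O\times\R^d)$ with $\phi(t,x,v)=\phi(t,x,v^*)$ at the regular points of $\partial\O$,
\[
\int_0^T\!\!\iint f\big(\partial_t\phi+v\cdot\nabla_x\phi+(u-v)\cdot\nabla_v\phi\big)+\iint f_0\phi(0)=0 .
\]
\end{itemize}
\end{Definition}

A convex polygon is a \emph{reflection polygon} if each of its angles is $\pi/n$ for some integer $n$. These are the rectangles and the triangles with angles $(\frac\pi3,\frac\pi3,\frac\pi3)$, $(\frac\pi2,\frac\pi4,\frac\pi4)$ or $(\frac\pi2,\frac\pi3,\frac\pi6)$.

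\begin{Theorem}\label{T2}
Let $d=2$. Let either $\O=\R^2$ and $\kappa=1$, or $\O$ be a flat torus or a reflection polygon and $\kappa=3/2$. For data as in Theorem \ref{T1}, there is at most one weak solution on $[0,T]$ such that
\begin{equation}\label{class}
\jv^\kappa f\in L^\infty\big(0,T;L^{4/3}(\O\times\R^2)\big).
\end{equation}
In particular, if $f_0\in L^\infty$, there is exactly one global weak solution with $f\in L^\infty_{\rm loc}([0,\infty);L^\infty)$. For $\O=\R^2$ the same holds with $f_0\in L^2$ and $f\in L^\infty_{\rm loc}([0,\infty);L^2)$.
\end{Theorem}

The last two assertions follow from the first, Theorem \ref{T1} and Lemma \ref{Lmom}. The restriction on the angles is necessary.

\begin{Theorem}\label{T3}
Let $\O$ be a convex polygon which is not a reflection polygon, and let $N\ge2$. There is a bounded $f_0\ge0$ with $\jv^Nf_0\in L^1$ such that \eqref{1.1}-\eqref{1.3}, with $u_0=0$, has two global weak solutions whose fluid velocities differ on every interval $(0,t)$. Both satisfy \eqref{energy} and $f\in L^\infty_{\rm loc}([0,\infty);L^\infty)$. On an initial interval $[0,T]$, both conserve the energy balance with equality, are transported by the reflected trajectories, and satisfy $u\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$.
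\end{Theorem}

\begin{Corollary}
In a convex polygon, weak solutions with bounded $f$ are unique for all finite energy data with bounded $f_0$ if and only if every angle is of the form $\pi/n$.
\end{Corollary}

\begin{Remark}
We do not decide whether uniqueness holds in a bounded domain with smooth boundary, nor whether it holds in the plane for all the data of Theorem \ref{T1}.
\end{Remark}

\section{The Existence of Weak Solutions}

In this section we prove Theorem \ref{T1}.

\subsection{Approximation scheme}
Let $\Phi_t$ be the free flow on $\O\times\R^d$, with specular reflection at the boundary. It is defined almost everywhere, and it preserves $|v|$ and Lebesgue measure \cite[Chapter 6]{CFS}. Choose an $L^2$-orthonormal sequence $(e_i)$ of divergence free fields in $C_c^\infty(\O)$ such that every field of this kind is a $C^1$ limit of finite combinations of the $e_i$ supported in a fixed compact set. Let $P_m$ be the projection onto the span of $e_1,\dots,e_m$, and let $h=1/m$.

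We start from $(P_mu_0,f_0)$. On each step $[nh,(n+1)h)$ we freeze the positions of the particles and solve
\[
\partial_tu_m=P_m\Big(\Delta u_m-u_m\cdot\nabla u_m+\int(v-u_m)f_m\,dv\Big),\qquad
\partial_tf_m+\Dv_v\big((u_m-v)f_m\big)=0 .
\]
During the step $\rho_m$ is constant in time, and $j_m=\int vf_m\,dv$ obeys $\partial_tj_m=\rho_mu_m-j_m$. We therefore have a finite system of ordinary differential equations for the products of $u_m$ and $j_m$ with the $e_i$. The energy identity shows that its solution exists on the whole step. At the end of the step we replace $f_m$ by $f_m\circ\Phi_{-h}$, which does not change the energy. Hence $(u_m,f_m)$ satisfies \eqref{energy}, and
\[
|\{f_m(t)>e^{dt}\lambda\}|=e^{-dt}|\{f_0>\lambda\}|\qquad\text{for all }\lambda>0 .
\]
This gives the $L^p$ bounds, and shows that the $f_m(t)$ are uniformly integrable on bounded time intervals.

\subsection{Passing to the limit as $m\to\infty$}
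By \eqref{energy}, the drag force is bounded in $L^2(0,T;L^1)$, so each function $t\mapsto(u_m,e_i)$ is equicontinuous. Along a subsequence, $u_m(t)\rightharpoonup u(t)$ in $H$ for every $t$. Because of the bound in $L^2(0,T;H^1)$, the convergence is strong in $L^2_{\rm loc}$, and we may assume that it holds almost everywhere. By the Dunford-Pettis theorem we may also assume that $f_m\rightharpoonup f$ weakly in $L^1$ on bounded sets.

Egorov's theorem then gives $\beta(u_m,v)f_m\rightharpoonup\beta(u,v)f$ in the same sense, for every bounded continuous $\beta$. Moreover $(|u_m|^2+|v|^2)f_m$ is bounded in $L^1_{t,x,v}$ by \eqref{energy}. Thus the region $|u_m|+|v|>R$ contributes $O(1/R)$ to the coupling terms, and these terms pass to the limit. Approximating $|u-v|^2$ and $|v|^2$ from below by bounded functions, we obtain \eqref{energy}.

It remains to identify the transport term. Let $\phi$ be as in Definition \ref{Def}, and put $\psi=v\cdot\nabla_x\phi$. The jumps of $f_m$ contribute
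\[
\sum_{n\ge1}\iint f_m(nh^-)\big(\phi(nh)\circ\Phi_h-\phi(nh)\big)
=\sum_{n\ge1}\int_0^h\!\!\iint f_m(nh^-)\,\psi(nh)\circ\Phi_s\,ds
\]
to the weak formulation, since $\phi$ does not jump at reflections. We have $\psi\circ\Phi_s=\psi+o(1)$ uniformly, except at bounded velocities within distance $O(h)$ of $\partial\O$. That set carries mass $o(1)$ by uniform integrability. Also, the mean change of velocity during one step is $O(h^{1/2})$ by \eqref{energy}. As $\psi$ is uniformly continuous, the sum equals $\int_0^T\!\iint f_m\psi+o(1)$. This proves Theorem \ref{T1}.

\section{Uniqueness in the Two Dimensional Space}

In this section we prove Theorem \ref{T2}. Let $(u,f)$ be a weak solution satisfying \eqref{class}. Constants may depend on $T$ and on the solution, but not on the scale $2^{-n}$ introduced below.

If $\O$ is a reflection polygon, the reflections in its sides generate a discrete group with fundamental domain $\O$. We extend $u$ and $f$ to the plane by $u(gx)=Dg\,u(x)$ and $f(gx,Dg\,v)=f(x,v)$, for $g$ in this group. The extensions are periodic, and $u(t)\in H^1_{\rm loc}$ by the no-slip condition. The sum of a test function on the corresponding torus over the finite quotient group satisfies the symmetry required in Definition \ref{Def}. Hence $f$ solves the Vlasov equation on that torus. The fluid equation is used only in $\O$. Norms of periodic functions are taken over one cell.

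\subsection{Regularity}
By Lemma \ref{Lmom}, $\mu\in L^\infty(0,T;L^1\cap L^{6/5})$. Since $|F|\le\mu(1+|u|)$ and $u\in L^{12/5}(0,T;L^{12})$, we get
\begin{equation}\label{F}
F\in L^{12/5}(0,T;L^{12/11})\subset L^{12/5}(0,T;H^{-1}).
\end{equation}
In particular $\partial_tu\in L^2(0,T;\VV')$ and $u\in C([0,T];H)$.

\begin{Lemma}\label{Linf}
We have $\|u(t)\|_\infty\le Ct^{-1/2}$ for $0<t\le T$.
\end{Lemma}
\begin{proof}
Put $Y=1+\|u\|_{H^1}+\|u\|_\infty$ and $\chi=1+\|u\|_3$. Then $\chi\in L^6(0,T)$, $\chi\le CY^{1/3}$, and $\|F-u\cdot\nabla u\|_{6/5}\le C\chi Y$. Let $\tau=\min(t,\tau_0)$, with $\tau_0$ to be fixed. Choose $t_1\in(t-\tau,t-\tau/2)$ with $\|u(t_1)\|_{H^1}\le C\tau^{-1/2}$. By \eqref{smooth}, $\|Ae^{-sA}u(t_1)\|_\infty\le Cs^{-1}\tau^{-1/2}$ and $\|e^{-\tau A}u(t_1)\|_\infty\le C\tau^{-1/2}$. Duhamel's formula therefore gives, for $t_1<s\le t$,
\begin{equation}\label{volt}
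Y(s)\le C\tau^{-1/2}\Big(1+\log\frac{\tau}{s-t_1}\Big)+C\int_{t_1}^s(s-s')^{-5/6}\chi Y\,ds' .
\end{equation}
It also shows that $Y\in L^2(t_1,t)$, by \eqref{smooth}, \eqref{F}, the bound $u\cdot\nabla u\in L^{3/2}(0,T;L^{6/5})$ and the Hardy-Littlewood-Sobolev inequality. By that same inequality, the integral operator in \eqref{volt} has norm at most $C\|\chi\|_{L^6(t_1,t)}$ on $L^2$ and on $L^{12}$. This is at most $1/2$ if $\tau_0$ is small. Iterating \eqref{volt}, we find $\|Y\|_{L^{12}(t_1,t)}\le C\tau^{-5/12}$, and hence $\|\chi Y\|_{L^9(t_1,t)}\le C\tau^{-5/9}$. Now \eqref{volt} and H\"older's inequality give $Y(t)\le C\tau^{-1/2}+C\tau^{1/18-5/9}\le C\tau^{-1/2}$.
\end{proof}

Let $\M_ng(x)$ be the mean of $g$ over the disc $B(x,2^{-n})$. For $\varphi\in H^1_{\rm loc}$, Poincar\'e's inequality gives, at Lebesgue points,
\begin{gather}
|\varphi-\M_n\varphi|\le C\sum_{i\ge n}2^{-i}\M_i|\nabla\varphi|,\label{P1}\\
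|\varphi(x)-\varphi(x')|\le C\sum_{i\ge n-1}2^{-i}\big(\M_i|\nabla\varphi|(x)+\M_i|\nabla\varphi|(x')\big)\quad\text{if }|x-x'|\le2^{-n}.\label{P2}
\end{gather}
For $n\ge1$ we set
\[
\beta_n=\|\M_n\mu\|_{L^2(0,T;L^2)},\qquad b_n(t)=\sum_{i\ge n}2^{n-i}\|\M_i\mu(t)\|_2 .
\]
The $L^{6/5}$ bound gives $\beta_n\le C2^{2n/3}$, so $b_n\in L^2(0,T)$. Our aim is to improve this to $\beta_n\le C\sqrt n$. We first show that $\mu$ controls the modulus of continuity of $u$.

\begin{Lemma}\label{Lmod}
For $n\ge1$ there is a function $L_n(t)$ such that, for almost every $t$ and all $x,x'$,
\begin{equation}\label{mod}
|u(t,x)-u(t,x')|\le L_n(t)\big(|x-x'|+2^{-n}\big),
\end{equation}
and
\begin{equation}\label{Lam}
\Lambda_n:=\|t^{2/3}L_n\|_{L^2(0,T)}\le C\sqrt n\sum_{i\ge n}2^{n-i}\big(1+\|b_i\|_{L^2(0,T)}\big).
\end{equation}
\end{Lemma}
\begin{proof}
Consider the linear problem $\partial_tU+AU+\PP(u\cdot\nabla U)=\PP G$, $U(0)=0$. Since $u\in L^4(0,T;L^4)$, the usual estimates obtained by testing with $U$ and $AU$ give uniqueness in the energy class, together with
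\[
\|U\|_{L^2H^1}\le C\|G\|_{L^2H^{-1}},\qquad\|U\|_{L^2H^2}\le C\|G\|_{L^2L^2}.
\]
The function $t^{2/3}u$ solves this problem with $G=t^{2/3}F+\frac23t^{-1/3}u$. By Lemma \ref{Linf} and \eqref{P1},
\[
\|\M_iF\|_2+2^i\|F-\M_iF\|_{H^{-1}}\le Ct^{-1/2}b_i .
\]
Thus $u=u_i'+u_i''$, where $K_i=\|u_i'\|_{H^2}+2^i\|u_i''\|_{H^1}$ satisfies $\|t^{2/3}K_i\|_{L^2}\le C(1+\|b_i\|_{L^2})$.

We now use a Littlewood-Paley decomposition. In a polygon, we first apply an extension operator that is bounded on $H^1$ and $H^2$. The block at frequency $2^i$ is bounded in $L^\infty$ by $C2^{-i}K_i$. The part at frequencies at most $2^n$ has gradient bounded by $C\sqrt nK_n$. This proves \eqref{mod} in $\O$, with $L_n=C\sqrt n\sum_{i\ge n}2^{n-i}K_i$. The estimate passes to the reflected field because $u=0$ on $\partial\O$.
\end{proof}

In particular $u(t)$ is continuous for almost every $t$. We next recall the superposition principle \cite[Theorem 8.2.1]{AGS}. A nonnegative solution of a continuity equation with finite mass, whose vector field is in $L^p$ with respect to the solution for some $p>1$, is the family of time marginals of a measure on integral curves. It applies here with $p=3/2$, and on a torus after embedding it in a Euclidean space. Thus $f(t)$ is the image at time $t$ of a finite measure on solutions of
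\begin{equation}\label{ode}
\dot X=V,\qquad\dot V=u(t,X)-V .
\end{equation}
We lift $X$ to the plane in the periodic case. The bounds on $f(t)$ hold for every $t$ by weak continuity. By Lemma \ref{Linf}, the values of $\langle V(t)\rangle$ along a curve are comparable with each other.

\subsection{A dispersive estimate}

\begin{Lemma}\label{LStr}
Let $I$ be an interval with $|I|\le1$. Let $U\in L^1(I;L^\infty)$ satisfy $|I|\int_I\|\nabla U\|_\infty\,dt\le1/8$. Let $(X,V)(t,z)$ be the flow of \eqref{ode} with $U$ in place of $u$, starting at $\inf I$. For $g\ge0$, let $\varrho(t)$ be the image of $g\,dz$ under $X(t,\cdot)$. In the plane,
\[
\|\varrho\|_{L^2(I;L^2)}\le C\|g\|_{4/3}.
\]
On a torus, if $g$ is supported in $|v|\le R$ with $R\ge1$, the same holds with the constant $C(1+|I|R)^{1/2}$, where $C$ depends on a bound for $\|U\|_{L^1L^\infty}$.
\end{Lemma}
\begin{proof}
Let $\xi$ be the difference of the positions of two trajectories with $\xi(s)=0$. For $t>s$,
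\[
|\xi(t)-(1-e^{s-t})\dot\xi(s)|\le(t-s)\int_s^t\|\nabla U\|_\infty|\xi|\,dt' .
\]
It follows that $|\xi(t)|\le2(t-s)|\dot\xi(s)|$, and then that $|\xi(t)|\ge\frac14(t-s)|\dot\xi(s)|$. So, for fixed $X(s)$, the map $V(s)\mapsto X(t)$ is injective with Jacobian at least $(t-s)^2/16$. For $G(t,x)\ge0$, put $h(t)=\|G(t)\|_2$, extended by zero outside $I$. We obtain
\[
\|G(s,X(s))\,G(t,X(t))\|_{L^2_z}\le C\frac{h(s)h(t)}{t-s}.
\]
Expanding the fourth power, ordering the four times, and pairing the first with the third, we find
\[
\Big\|\int_IG(t,X(t))\,dt\Big\|_{L^4_z}^4\le C\int_{t_1<t_2<t_3<t_4}\frac{h(t_1)h(t_2)h(t_3)h(t_4)}{(t_3-t_1)(t_4-t_2)}.
\]
Put $H_\pm(t,\lambda)=\int_0^\infty h(t\pm\lambda')(\lambda+\lambda')^{-1}d\lambda'$. With $\lambda=t_3-t_2$, the last integral equals
\[
\iint_{\lambda>0} h(t_2)H_-(t_2,\lambda)\,h(t_2+\lambda)H_+(t_2+\lambda,\lambda)\,dt_2\,d\lambda .
\]
Hilbert's inequality gives $\|H_\pm(t,\cdot)\|_{L^2(0,\infty)}\le\pi\|h\|_2$. By the Cauchy-Schwarz inequality the integral is at most $\pi^2\|h\|_2^4$. The estimate in the plane follows by duality.

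On a torus, cut $I$ into at most $1+|I|R$ intervals of length at most $1/R$. On each of them, particles starting in one cell visit a bounded number of cells. We apply the estimate in the plane to each interval and sum the squares.
\end{proof}

\begin{Proposition}\label{Plog}
For all $n\ge1$ we have $\|b_n\|_{L^2(0,T)}\le C\sqrt n$ and $\Lambda_n\le Cn$.
\end{Proposition}
\begin{proof}
Fix $n$, and let $U=\M_nu$. By \eqref{mod}, $|\nabla U|+2^n|U-u|\le CL_n$. On a dyadic block $[t,2t]$ we have $t\int L_n\le Ct^{5/6}\Lambda_n$. Cut the block into $j$ pieces of equal length, and also into $j$ pieces with equal integral of $L_n$. Each resulting interval $I$ has $|I|\int_IL_n\le Ct^{5/6}\Lambda_n/j^2$. Summing over the blocks, we can divide $[2^{-2n},T]$ into at most $C(n+\Lambda_n^{1/2})$ intervals with $|I|\le1$ and $|I|\int_IL_n\le c_0$, where $c_0$ is a small fixed constant.

Let $I$ be one of them, and $t_0=\inf I$. Consider a solution of \eqref{ode} and the trajectory of $U$ with the same value at $t_0$. The maximal distance $e$ between their positions on $I$ satisfies $e\le Cc_0(e+2^{-n})$, so $e\le2^{-n}$. Hence
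\[
\M_n\mu(t)\le C\M_{n-1}\varrho(t)\qquad\text{on }I,
\]
where $\varrho$ is as in Lemma \ref{LStr} with $g=\jv f(t_0)$. In the plane, \eqref{class} gives $\|\M_n\mu\|_{L^2(I;L^2)}\le C$.

In the periodic case, let $g_i$ be the part of $g$ in $2^i\le\jv<2^{i+1}$. The parts with $i>n$ have total mass at most $C2^{-n}$, so they contribute at most $C$ to $\|\M_{n-1}\varrho(t)\|_2$. Using \eqref{class} and H\"older's inequality in $i$, we get
\[
\|\M_n\mu\|_{L^2(I;L^2)}\le C+C\sum_{i\le n}\big(1+|I|^{1/2}2^{i/2}\big)\|g_i\|_{4/3}\le C\big(1+|I|^{1/2}n^{1/4}\big).
\]
On $[0,2^{-2n}]$ we simply use $\|\M_n\mu\|_2\le C2^n\|\mu\|_1$. Summing the squares gives, in all cases,
\begin{equation}\label{boot}
\beta_n\le C\big(\sqrt n+\Lambda_n^{1/4}\big).
\end{equation}

For $\varepsilon>0$, put $\omega_n=\sqrt n+\varepsilon2^{2n/3}$. The number $S=\sup_n\beta_n/\omega_n$ is finite. We have $\sum_{i\ge n}2^{n-i}\omega_i\le C\omega_n$ uniformly in $\varepsilon$, so \eqref{Lam} gives $\Lambda_n\le C(1+S)\omega_n^2$. By \eqref{boot}, $S\le C(1+S)^{1/4}$. Thus $S$ is bounded independently of $\varepsilon$. Letting $\varepsilon\to0$ gives $\beta_n\le C\sqrt n$, and the proposition follows from \eqref{Lam}.
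\end{proof}

\subsection{Uniqueness of solutions}
Let $(u_1,f_1)$ and $(u_2,f_2)$ be two solutions satisfying \eqref{class}, with the same data, and let $w=u_1-u_2$. The two measures on curves have the same initial marginal. By disintegration there is a measure $\Pi$ on pairs of curves $(X_1,V_1)$, $(X_2,V_2)$ with the same initial point, whose marginals are these two measures. Let $\eta_0(t)$ be the $\Pi$-essential supremum of $|X_1(t)-X_2(t)|$, and set
\[
g(t)=\sup_{|x-x'|\le\eta_0(t)}|u_1(t,x)-u_2(t,x')|,\qquad\zeta(t)=\int_0^tg,\qquad\eta(t)=\int_0^t\zeta .
\]
Then $|V_1-V_2|\le\zeta$ and $|X_1-X_2|\le\eta_0\le\eta$. By Lemma \ref{Linf}, $\zeta\le Ct^{1/2}$ and $\eta\le Ct^{3/2}$.

Fix a large $n$ and put $r=2^{-n}$. Let $L$ be the sum over the two solutions of $L_n+t^{-1/2}b_n$. By Proposition \ref{Plog}, $\|t^{2/3}L\|_{L^2}\le Cn$. The inequality $\|w\|_p\le C\sqrt p\,\|w\|_{H^1}$, with $p=n$, gives $\|\M_nw\|_\infty\le C\sqrt n\|w\|_{H^1}$. Together with \eqref{mod}, this yields
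\begin{equation}\label{zeta}
\zeta'=g\le C\sqrt n\,\|w\|_{H^1}+CL(\eta+r).
\end{equation}

Put $a_i=V_i-u_i(X_i)$. Up to a positive constant counting the copies of $\O$ in a cell,
\[
\int(F_1-F_2)\cdot w\,dx=\int\Big((a_1-a_2)\cdot w(X_1)+a_2\cdot\big(w(X_1)-w(X_2)\big)\Big)d\Pi .
\]
We have $a_1-a_2=(V_1-V_2)-w(X_1)-(u_2(X_1)-u_2(X_2))$, and the term $-|w(X_1)|^2$ has a good sign. Since $\int\rho_1|w|\le C\|w\|_{H^1}$, the first part of the integral is at most $C(\zeta+L(\eta+r))\|w\|_{H^1}$.

For the second part, note that $|a_2|\le Ct^{-1/2}\min(\langle V_1\rangle,\langle V_2\rangle)$. We apply \eqref{P2} at the dyadic scale just above $\eta+r$, and use $\|\M_i\mu\|_2\le C\|\M_n\mu\|_2$ for $i\le n$. This gives the bound
\[
Ct^{-1/2}\|\nabla w\|_2\sum_{2^{-i}\le4(\eta+r)}2^{-i}\big(\|\M_i\mu_1\|_2+\|\M_i\mu_2\|_2\big)\le CL(\eta+r)\|\nabla w\|_2 .
\]
The convection term is treated by Ladyzhenskaya's inequality. With $\gamma=1+\|\nabla u_2\|_2^2\in L^1(0,T)$, we obtain
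\begin{equation}\label{wen}
\frac d{dt}\|w\|_2^2+\|w\|_{H^1}^2\le C\gamma\|w\|_2^2+C\zeta^2+CL^2(\eta+r)^2 .
\end{equation}

Now define
\[
y=\|w\|_2^2+n^{-1/2}\zeta^2+n^{7/6}t^{-4/3}(\eta+r)^2 .
\]
From \eqref{zeta}, \eqref{wen}, $\eta'=\zeta$ and Young's inequality,
\[
y'\le C\Big(\gamma+n^{1/2}+n^{-7/6}(t^{2/3}L)^2+n^{-5/6}t^{2/3}L+n^{5/6}t^{-2/3}\Big)y .
\]
The integral of the coefficient over $(0,T)$ is at most $Cn^{5/6}$. The standard energy estimate and \eqref{F} give $\|w(r)\|_2^2\le C\int_0^r\|F_1-F_2\|_{H^{-1}}^2\le Cr^{1/6}$, so $y(r)\le Cr^{1/6}$. Gronwall's inequality on $[r,T]$ yields
\[
\|w(t)\|_2^2+n^{-1/2}\zeta(t)^2\le C2^{-n/6}\exp(Cn^{5/6}).
\]
Letting $n\to\infty$, we find $w=0$ and $\zeta=0$. The paired curves coincide, so $f_1=f_2$. This proves Theorem \ref{T2}.

\section{Nonuniqueness in the Other Convex Polygons}

In this section we prove Theorem \ref{T3}. The datum will be a sum of packets. The $k$-th packet has speed of order $2^k$ and reaches a vertex at a time close to $2^{-k}$. It passes the vertex on opposite sides in the two solutions. The resulting difference of the fluid velocities is large enough to split the next, slower and heavier, packet in the same way. We construct the datum and the two solutions together, by a fixed point argument.

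We identify $\R^2$ with $\mathbb C$, and write $x^\perp=ix$ and $x\wedge x'=x^\perp\cdot x'$. Place at the origin a vertex whose angle $\theta$ is such that $a=\pi/\theta$ is not an integer. We may assume that $\O$ is contained in the sector $\Sigma=\{|\arg x|<\theta/2\}$. Fix $r_0\in(0,1)$ such that the lines of the sides not containing the origin are at distance more than $2r_0$ from it. Then $\O$ and $\Sigma$ coincide in $B(0,r_0)$.

\subsection{Reflected trajectories}
A field $u\in H^2\cap H_0^1(\O)$ satisfies
\begin{equation}\label{ll}
|u(x)-u(x')|\le C\|u\|_{H^2}|\log r|^{1/2}\big(|x-x'|+r\big),\qquad0<r\le1/2,
\end{equation}
by the Littlewood-Paley argument of Lemma \ref{Lmod}. The same is true of its extension by zero, and of its reflection across a side.

\begin{Lemma}\label{Lflow}
Let $u\in L^2(0,T;H^2\cap H^1_0)$. For almost every initial point, \eqref{ode} has a unique specularly reflected solution on $[0,T]$, and this solution avoids the vertices. The flow multiplies Lebesgue measure by $e^{-2t}$, and the image of $f_0$ is a weak solution of the Vlasov equation. If a sequence of fields is bounded in this space and converges in $L^2(0,T;C(\overline\O))$, the flows converge almost everywhere.
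\end{Lemma}
\begin{proof}
Near a side we unfold the trajectory. By \eqref{ll} the unfolded field satisfies Osgood's condition. This gives existence, uniqueness and continuous dependence until a vertex is reached, and Liouville's formula follows by mollification. A trajectory of bounded speed that reaches a vertex first spends a time at least $c\varepsilon$ within distance $\varepsilon$ of it, for small $\varepsilon$. That region of phase space has volume $O(\varepsilon^2)$ at bounded speeds, so such trajectories form a null set. Finally, the test functions of Definition \ref{Def} are absolutely continuous along the remaining trajectories, which gives the weak formulation.
\end{proof}

For $y\in\Sigma$, define
\[
y^\pm=|y|\exp\Big(\frac ia\arcsin\sin\big(a(\arg y\pm\pi)\big)\Big).
\]
Unfolding the sector shows that a free particle which arrives with velocity $-y$ and narrowly misses the vertex leaves with velocity $y^+$ or $y^-$, according to the sign of its incoming angular momentum. Indeed, its unfolded polar angle changes by $\pm\pi$. For $y>0$,
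\begin{equation}\label{split}
\operatorname{Im}(y^\pm)^a=\pm y^a\sin(a\pi)\ne0 .
\end{equation}

\subsection{The effect of one split particle}
Let $\Y$ be a small closed disc in $\Sigma\cap B(0,r_0/4)$, and let $c\in C_c^\infty(\Y)$ be nonnegative with integral one. For small $\delta>0$ and $\sigma\ge0$, put
\[
\psi_s(\sigma,x)=\mathbf 1_{\sigma<s}\,\frac{x^\perp}{(s-\sigma)^2}\,c\Big(\frac x{s-\sigma}\Big),\qquad\psi=\frac1\delta\int_{1-\delta}^1\psi_s\,ds .
\]
Thus $\int\psi_s(\sigma)\cdot w\,dx$ is the average torque $x\wedge w(x)$ at the points $x=(s-\sigma)y$, with weight $c(y)$. The norm $\|\psi_s(\sigma)\|_2$ is bounded by a fixed constant. For $(s,y)\in[1-\delta,1]\times\Y$, consider the two broken lines
\[
\gamma_\pm(\sigma)=(s-2\sigma)y\quad(0\le\sigma\le s/2),\qquad\gamma_\pm(\sigma)=(2\sigma-s)y^\pm\quad(s/2\le\sigma\le1),
\]
and set
\[
\phi_\infty(\sigma)=\int_\sigma^1\PP\psi(\sigma')\,d\sigma',\qquad
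S(s,y)=\int_0^1\big(\phi_\infty(\sigma,\gamma_+)\cdot\gamma_+'-\phi_\infty(\sigma,\gamma_-)\cdot\gamma_-'\big)d\sigma .
\]
In this section $C_0$ denotes constants independent of $\delta$, while $C$ may depend on $\delta$.

\begin{Lemma}\label{Lsig}
One can choose $\Y$, a number $c_*>0$ and a sign $\varsigma=\pm1$ such that $y^\pm\in\Sigma$ for $y\in\Y$, and such that, for all small $\delta$,
\[
\|\PP\psi(\sigma)\|_\infty\le\frac{C_0}{\delta+1-\sigma}\quad(0\le\sigma\le1),\qquad\varsigma S\ge3c_*\quad\text{on }[1-\delta,1]\times\Y .
\]
\end{Lemma}
\begin{proof}
Put $h=(\delta+1-\sigma)^{-1}$. From the definition, $|\psi|+|x||\nabla\psi|\le C_0h$. We have $\PP\psi=\nabla^\perp\Psi$, where $\Psi\in H_0^1$ and $\Delta\Psi=\curl\psi$. The function $B=x_1/\cos(\theta/2)-|x|$ is nonnegative in $\Sigma$, vanishes on $\partial\Sigma$, and satisfies $-\Delta B=1/|x|$. Hence
\[
|\Psi|\le C_0hB\le C_0h\operatorname{dist}(x,\partial\Sigma).
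\]
Outside $B(0,r_0)$ the function $\Psi$ is harmonic. Comparing it there with the distance to the line of each remaining side, we get $|\Psi|\le C_0h\operatorname{dist}(x,\partial\O)$. As $\operatorname{dist}(x,\partial\O)\le|x|$, the interior gradient estimate gives $|\nabla\Psi|\le C_0h$.

Now write $\PP\psi=\psi-\nabla q$, where $q(\sigma,\cdot)$ is Lipschitz. The field $\psi$ is orthogonal to rays from the origin. Exchanging the order of integration, we find
\[
S(s,y)=\int_{s/2}^1\big(q(\sigma,\gamma_-(\sigma))-q(\sigma,\gamma_+(\sigma))\big)d\sigma .
\]
Let $\Theta$ map $\O$ conformally onto the right half-plane, with $\Theta(0)=0$. By Schwarz reflection, we can normalize it so that $\Theta(x)\sim x^a$ and $x\Theta'(x)\sim ax^a$ as $x\to0$. The Dirichlet integral is conformally invariant. So, up to a function of $\sigma$, we have $q(\sigma,x)=\int\psi(\sigma,z)\cdot\nabla_z\mathcal N(x,z)\,dz$, where
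\[
\mathcal N(x,z)=-\frac1{2\pi}\log\Big(|\Theta(x)-\Theta(z)|\,|\Theta(x)+\overline{\Theta(z)}|\Big).
\]
Put
\[
Q(x,z)=z^\perp\cdot\nabla_z\mathcal N=\frac1{2\pi}\operatorname{Re}\bigg(\frac{iz\Theta'(z)}{\Theta(x)-\Theta(z)}+\frac{i\,\overline{z\Theta'(z)}}{\Theta(x)+\overline{\Theta(z)}}\bigg).
\]
Then $S(s,y)$ is an average over $(s',y')\in[1-\delta,1]\times\Y$ of
\begin{equation}\label{Sint}
\int_{s/2}^{s'}\Big(Q\big(\gamma_-(\sigma),(s'-\sigma)y'\big)-Q\big(\gamma_+(\sigma),(s'-\sigma)y'\big)\Big)d\sigma .
\end{equation}
Near the vertex, $Q$ is bounded as long as $\arg z$ is close to $0$ and $\arg x$ stays away from $0$. For such $x$ and for $z>0$,
\[
\lim_{\varepsilon\to0}Q(\varepsilon x,\varepsilon z)=\frac{az^a\operatorname{Im}x^a}{2\pi}\Big(\frac1{|x^a-z^a|^2}+\frac1{|x^a+z^a|^2}\Big).
\]
By \eqref{split}, the expression \eqref{Sint} is therefore nonzero at $s=s'=1$, $y=y'=\varepsilon$, for some small $\varepsilon>0$. It is continuous in these four parameters near that point. We take for $\Y$ a small disc close to $\varepsilon$ which avoids the finitely many directions with $y^+\in\partial\Sigma$ or $y^-\in\partial\Sigma$.
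\end{proof}

Let $R_k=2^k$. We use the time variables $\sigma_k(t)=R_k(1-e^{-t})$, and define $T_k$ by $\sigma_k(T_k)=3/2$. When $k$ is fixed we write $R=R_k$ and $\sigma=\sigma_k(t)$. Set
\[
\ell_k(w)=\int_0^1e^{2t}\int\psi(\sigma)\cdot w(t)\,dx\,d\sigma,\qquad
\phi_k(t)=\int_\sigma^1e^{2t'}e^{-(t'-t)A}\PP\psi(\sigma')\,d\sigma',
\]
where $\sigma'=\sigma_k(t')$, and $\phi_k=0$ for $\sigma\ge1$. If $\partial_tW+AW=\PP\mathcal F$ and $W(0)=0$, Duhamel's formula gives
\begin{equation}\label{dual}
\ell_k(W)=\int_0^{T_k}\langle\mathcal F,\phi_k\rangle\,dt .
\end{equation}

\begin{Lemma}\label{Ladj}
We have $\|\phi_k\|_{L^2(0,T_k;H^1)}\le C_0$ and $\|\phi_k\|_\infty\le C_0|\log\delta|$. As functions of $(\sigma,x)$, the $\phi_k$ converge to $\phi_\infty$ uniformly on compact subsets of $[0,1]\times\O$.
\end{Lemma}
\begin{proof}
The first bound is the energy estimate. For the second we use the theorem of Geng and Shen \cite{GS}: in a bounded planar Lipschitz domain, $\|e^{-tA}g\|_\infty\le C_0\|g\|_\infty$ for all $t>0$ and all bounded $g\in H$. We apply it to $g=\PP\psi(\sigma')$ and use Lemma \ref{Lsig}.

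The vorticity of $e^{-tA}g$ belongs to $L^2((0,1)\times\O)$ and solves the heat equation, with the locally bounded initial value $\curl\psi(\sigma')$. It is thus bounded on compact subsets of $[0,1]\times\O$. By interior elliptic estimates, the fields $e^{-tA}g$ are locally equicontinuous in $x$, so they converge to $g$ locally uniformly as $t\to0$. The last assertion follows by dominated convergence in $\sigma'$.
\end{proof}

\subsection{Construction of the initial datum}
Put $G=\delta^{-1/2}$ and $m_k=G^{-k}$. We first fix $\delta$ small, and in particular so that $G>\max(16,2^N)$. We then take $k_0$ large and put $T=T_{k_0}$. The symbol $o(\cdot)$ refers to $k_0\to\infty$, uniformly in $k\ge k_0$ and over the set $\K$ defined next.

Let $\K$ be the set of pairs $(u,\tilde u)$ of fields in $L^2(0,T;D(A))\cap H^1(0,T;H)$ which vanish at $t=0$ and satisfy, with $w=u-\tilde u$,
\begin{align}
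&\int_0^t\big(\|u\|_{H^2}^2+\|\partial_tu\|_2^2\big)\le t\quad\text{for }t\le T,\text{ and the same for }\tilde u,\label{K1}\\
&\|w\|_{L^\infty(0,T_k;L^2)}+\|w\|_{L^2(0,T_k;H^1)}\le m_kR_k^{3/4}\quad\text{for }k\ge k_0,\label{K2}\\
&\varsigma^k\ell_k(w)\ge c_*m_{k+1}\quad\text{for }k\ge k_0.\label{K3}
\end{align}
This set is convex. It is compact in $L^2(0,T;C(\overline\O))^2$ by the Aubin-Lions lemma.

It is also nonempty. The field $\psi_1(\sigma)$ is not a gradient for $\sigma<1$, since a potential would be constant along rays and near the origin. So there is a divergence free $\Xi\in C_c^\infty((\frac12,1)\times\O)$, independent of $\delta$, with $\iint\psi\cdot\Xi\,dx\,d\sigma\ge3$ for small $\delta$. Take $\tilde u=0$ and
\[
u=c_*\sum_{j\ge k_0}\varsigma^jm_{j+1}\,\Xi(\sigma_j(t),x).
\]
The terms with $j<k$ do not contribute to $\ell_k$, and those with $j>k$ contribute at most $C_0m_{k+2}$. Hence \eqref{K3} holds for small $\delta$, while \eqref{K1} and \eqref{K2} hold for large $k_0$.

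Fix $(u,\tilde u)\in\K$ and $k\ge k_0$, and put $r=m_kR^{-3}$. Interpolating between \eqref{K1} and \eqref{K2}, we get $\|w\|_{L^2(0,T_k;W^{1,p})}\le Cm_kR^{7/8}$ for some $p>2$ close to $2$, depending only on $G$. Thus
\begin{equation}\label{size}
\int_0^{3/2}\big(\|u\|_{H^2}+\|\tilde u\|_{H^2}\big)d\sigma\le C,\qquad\int_0^{3/2}\|w\|_{W^{1,p}}\,d\sigma\le Cm_kR^{11/8}.
\end{equation}
Extend the fields by zero, and consider for the moment \eqref{ode} in the whole plane, without reflection. In the variable $\sigma$ it reads
\begin{equation}\label{resc}
X''=R^{-2}e^{2t}u(t,X).
\end{equation}
Quantities defined by $\tilde u$ carry a tilde. By \eqref{ll}, \eqref{size} and Gronwall's inequality, trajectories with the same initial point satisfy
\begin{equation}\label{close}
|X-\tilde X|\le Cm_kR^{-5/8},\qquad|V-\tilde V|\le Cm_kR^{3/8}\qquad\text{on }[0,T_k].
\end{equation}

Let $\mathcal B_k$ be the set of initial points
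\[
(x,v)=(sy+ib,\,-Ry),\qquad s\in[1-\delta,1],\quad y\in\Y,\quad|b|\le R^{-3/2}.
\]
On this set $dx\,dv=R^2y_1\,ds\,db\,dy$, where $y_1=\operatorname{Re}y$. The corresponding trajectories stay within $CR^{-3/2}$ of $X^0=(s-\sigma)y$, and $X'=-y+O(R^{-2})$. They first meet $\partial\O$ near the origin, at $\sigma=s+o(1)$, and then remain outside $\overline\O$. Their angular momentum $X\wedge X'$ at this first contact is therefore
\begin{equation}\label{J}
J=y_1b+R^{-2}\int_0^{3/2}e^{2t}X\wedge u(t,X)\,d\sigma .
\end{equation}
Define a weight supported where the two trajectories pass on opposite sides of the vertex:
\[
g_k=\mathbf 1_{\mathcal B_k}\min\big\{1,\ (\varsigma^kJ)_+/r,\ (-\varsigma^k\tilde J)_+/r\big\}.
\]

\begin{Lemma}\label{Lvol}
We have $\iint g_k\,dx\,dv\ge m_k/C$, with $C$ independent of $k$ and $k_0$.
\end{Lemma}
\begin{proof}
By \eqref{ll}, \eqref{size}, \eqref{close} and \eqref{J},
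\[
R^2(J-\tilde J)=\int_0^{3/2}e^{2t}X\wedge w(t,X)\,d\sigma+O\big(\sqrt k\,m_kR^{-5/8}\big).
\]
Let $M$ be the Hardy-Littlewood maximal operator, and $w^\sharp=(M|\nabla w|^p)^{1/p}$. Morrey's inequality gives
\[
|X\wedge w(X)-X^0\wedge w(X^0)|\le CR^{-3/2}\big(\|w\|_\infty+|s-\sigma|\,w^\sharp((s-\sigma)y)\big).
\]
Since $p>2$, the weak type bound for $M$ gives
\[
\int_\Y|s-\sigma|\,w^\sharp((s-\sigma)y)\,dy\le C\|w^\sharp\|_{L^2(B(0,1))}\le C\|\nabla w\|_p .
\]
Put $\lambda(s,y)=\int_0^se^{2t}X^0\wedge w(t,X^0)\,d\sigma$, and note that $w(X^0)=0$ for $\sigma>s$. By \eqref{size}, there is a function $e(s,y)\ge0$, independent of $b$, such that
\begin{equation}\label{lam}
|R^2(J-\tilde J)-\lambda|\le e,\qquad\iint e\,ds\,dy\le C\big(R^{-1/8}+\sqrt kR^{-5/8}\big)m_k=o(m_k).
\end{equation}
By definition of $\psi$, we have $\iint c(y)\lambda\,ds\,dy=\delta\,\ell_k(w)$.

Fix $(s,y)$. By \eqref{J}, the continuous function $b\mapsto J$ has a zero $b_0=O(R^{-2})$. By \eqref{ll} and Gronwall's inequality,
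\[
|J(b)-y_1(b-b_0)|\le o(1)\big(|b-b_0|+r\big).
\]
Put $D=R^{-2}(\varsigma^k\lambda-e)$. Then $D\le\varsigma^k(J-\tilde J)\le CR^{-2}$ for every $b$. It follows that $g_k=1$ whenever $4r\le y_1\varsigma^k(b-b_0)\le D/2-r$. Therefore
\[
\iint g_k\,dx\,dv\ge\iint\Big(\tfrac12(\varsigma^k\lambda-e)-5R^2r\Big)_+ds\,dy\ge\frac{\delta\,\varsigma^k\ell_k(w)}{2\|c\|_\infty}-o(m_k).
\]
The lemma follows from \eqref{K3}.
\end{proof}

We now define
\[
f_0=\sum_{k\ge k_0}f_0^k,\qquad f_0^k=m_k\,g_k\Big/\iint g_k\,dx\,dv .
\]
The packets have disjoint supports in $v$. By Lemma \ref{Lvol}, $f_0$ is bounded by a constant independent of $k_0$. Moreover $\iint\jv^Nf_0\le C\sum R_k^Nm_k<\infty$.

\subsection{The fixed point}
From now on $(X,V)$ and $(\tilde X,\tilde V)$ denote the reflected flows of $u$ and $\tilde u$. Let $f,\tilde f$ be the images of $f_0$ under these flows, and let $F,\tilde F$ be the drag forces of $(u,f)$ and $(\tilde u,\tilde f)$. Define $U$ by
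\[
\partial_tU+AU=\PP(F-u\cdot\nabla u),\qquad U(0)=0,
\]
and define $\tilde U$ in the same way.

\begin{Proposition}\label{Pinv}
If $\delta$ is small and $k_0$ is large, then $(U,\tilde U)\in\K$.
\end{Proposition}
\begin{proof}
\emph{Step 1: the bound \eqref{K1}.} In either flow, the $j$-th packet has mass $m_j$ and speed at most $C_0R_j$. Its spatial density $\rho_j$ is therefore at most $CR_j^2$. By interpolation,
\begin{equation}\label{rhoj}
\sum_jR_j\|\rho_j\|_2\le C\sum_{j\ge k_0}R_j^2m_j^{1/2}=o(1),\qquad\|\rho_j\|_{H^{-1}}\le C\|\rho_j\|_{p_1}\le Cm_jR_j^{1/8},
\end{equation}
for some $p_1>1$ close to $1$. From \eqref{K1} we get $\|u(t)\|_2\le t$ and $\|u(t)\|_{H^1}\le C\sqrt t$. Hence
\[
\|F-u\cdot\nabla u\|_{L^2(0,t;L^2)}\le o(1)\sqrt t+Ct .
\]
Maximal regularity in $L^2$ gives \eqref{K1} for $U$, and likewise for $\tilde U$.

\emph{Step 2: the bound \eqref{K2}.} The difference $W=U-\tilde U$ solves the Stokes equations with the force
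\[
\mathcal F=\sum_jD_j-\rho w-\Dv(u\otimes w+w\otimes\tilde u),
\]
where $\rho$ is the density of $f$ and
\[
\langle D_j,\varphi\rangle=\int f_0^j\Big((V-\tilde u(X))\cdot\varphi(X)-(\tilde V-\tilde u(\tilde X))\cdot\varphi(\tilde X)\Big)dz .
\]
Fix $k$, and take all time norms over $(0,T_k)$. Since $\|u(t)\|_3+\|\tilde u(t)\|_3\le Ct^{5/6}$, we obtain from \eqref{K2} and \eqref{rhoj}
\begin{equation}\label{e1}
\begin{gathered}
\|u\otimes w+w\otimes\tilde u\|_{L^2L^2}\le Cm_kR^{-1/12},\\
\|\rho w\|_{L^2H^{-1}}=o(m_kR^{3/4}),\qquad\|\rho w\|_{L^1L^1}\le Cm_kR^{-1/4}.
\end{gathered}
\end{equation}

Put $D^*=\sum_{j<k}D_j+\mathbf 1_{\sigma\le1-2\delta}D_k$. The particles which enter $D^*$ have not yet met the boundary, because $\sigma_j\le3/4$ for $j<k$. So \eqref{close} applies to them. We use \eqref{ll}, \eqref{rhoj}, and the inequality $|\varphi(x)-\varphi(x')|\le C|x-x'|(M|\nabla\varphi|(x)+M|\nabla\varphi|(x'))$. This gives
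\[
|\langle D^*,\varphi\rangle|\le Cm_k\big(R^{3/8}+\sqrt k\,R^{-5/8}\|\tilde u\|_{H^2}\big)\|\varphi\|_{H^1},
\]
and therefore
\begin{equation}\label{e2}
\|D^*\|_{L^2H^{-1}}\le Cm_kR^{-1/8}.
\end{equation}

For $j\ge k$ we estimate the two terms of $D_j$ separately:
\begin{equation}\label{e3}
\|D_j(t)\|_1\le C_0m_j\big(R_j+\|\tilde u(t)\|_\infty\big),\qquad\|D_j\|_{L^2H^{-1}}\le Cm_jR_j^{9/8}R^{-1/2}.
\end{equation}
The last bounds sum over $j\ge k$ to at most $Cm_kR^{5/8}$. Altogether $\|\mathcal F\|_{L^2H^{-1}}=o(m_kR^{3/4})$, and the energy estimate gives \eqref{K2} for $W$.

\emph{Step 3: the bound \eqref{K3}.} We insert $\mathcal F$ in \eqref{dual} and use Lemma \ref{Ladj}. By \eqref{e1} and \eqref{e2}, the convection term, $\rho w$ and $D^*$ contribute $o(m_k)$. By \eqref{e3}, the part of $D_k$ with $1-2\delta\le\sigma\le1$ and the terms $D_j$ with $j\ge k+2$ together contribute at most
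\[
C_0|\log\delta|\Big(\delta m_k+\sum_{j\ge k+2}2^{j-k}m_j\Big)+o(m_k)\le\big(C_0\delta^{1/2}|\log\delta|+o(1)\big)m_{k+1}.
\]
We choose $\delta$ so that $C_0\delta^{1/2}|\log\delta|\le c_*$.

There remains $D_{k+1}$. Consider a particle of this packet, with parameters $(s,y,b)$, in the variable $\sigma=\sigma_k=\sigma_{k+1}/2$. It first meets the boundary at a point $P=o(1)$ and a time $\sigma_P=s/2+o(1)$. We have $P\ne0$ because $J\ne0$, and $P$ lies on the upper side if and only if $J>0$. By \eqref{resc} and \eqref{size}, the unfolded velocity remains equal to $-2y+o(1)$ for $\sigma\le1$. So after the contact the unfolded path is $P+(\sigma-\sigma_P)(-2y+o(1))$. It avoids the origin, and its polar angle approaches $\arg y+\pi\operatorname{sgn}J$ once $\sigma-\sigma_P\gg|P|$.

Consequently $X-\gamma_{\operatorname{sgn}J}=o(1)$ uniformly, and the same holds for the derivatives outside any fixed neighborhood of $\sigma=s/2$. The same is true of $\tilde X$, with $\tilde J$ in place of $J$. On the support of $f_0^{k+1}$ we have $\operatorname{sgn}J=-\operatorname{sgn}\tilde J=\varsigma^{k+1}$. The lines $\gamma_\pm$ lie in $\O$ except at $\sigma=s/2$, so Lemma \ref{Ladj} gives
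\[
\int_0^{T_k}\langle D_{k+1},\phi_k\rangle\,dt=\varsigma^{k+1}\int f_0^{k+1}S(s,y)\,dz+o(m_{k+1}).
\]
Here the terms containing $\tilde u$ are $O(m_{k+1}/R)$. By Lemma \ref{Lsig}, we conclude that $\varsigma^k\ell_k(W)\ge(3c_*-c_*-o(1))m_{k+1}$, which gives \eqref{K3}.
\end{proof}

The map $(u,\tilde u)\mapsto(U,\tilde U)$ is continuous on $\K$. Indeed, along a convergent sequence the functions $J$ and $\tilde J$ converge pointwise. Each $f_0^k$ then converges in $L^1$, by Lemma \ref{Lvol}. By Lemma \ref{Lflow} and \eqref{rhoj}, the forces converge weakly in $L^2$. The images therefore converge weakly, and strongly because $\K$ is compact.

Schauder's theorem now provides a fixed point. It gives two weak solutions $(u,f)$ and $(\tilde u,\tilde f)$ on $[0,T]$, with the same data $(0,f_0)$. Their distribution functions are bounded by Lemma \ref{Lflow}, and \eqref{K3} shows that $u$ and $\tilde u$ differ on every interval $(0,T_k)$. Testing the fluid equation with $u$ and differentiating $|V|^2$ along the trajectories gives \eqref{energy} with equality. Finally, we continue both solutions beyond $T$ by Theorem \ref{T1}. This proves Theorem \ref{T3}.

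\end{document}
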